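\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Mass}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\title[Weak approximation with Hopf-type singularities]{Weak approximation of Sobolev maps with Hopf-type singularities: \\ Critical energy growth without obstruction}
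\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The counterexamples of Bethuel and of Detaille \& Van Schaftingen to the sequential weak density of smooth maps in $W^{1,p}$ exploit that the $k$-th multiple of a class in the $p$-th homotopy group of the target has energy of order $|k|^{p/(p+1)}$. We show that this growth law does not force weak density to fail. For every integer $p\geq5$, we construct a closed simply connected manifold $N$ such that $\pi_p(N)$ is infinite cyclic, invisible in homology, and has exactly this energy growth, and yet every $W^{1,p}$-map from a ball of any dimension to $N$ is a weak limit of smooth maps, with a linear energy bound. The topological charge in $N$ has many different integral representations. On each cell of a dyadic grid, we select one whose forms have vanishing local averages, and we compare the selections on neighboring cells. The errors are summable over all scales.
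\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Sobolev maps with values in a manifold arise in the theory of harmonic maps and in models of ordered media. They can have topological singularities, and therefore need not be strong limits of smooth maps. Whether they are at least weak limits decides if the relaxed energy, which accounts for the cost of removing the singularities, is finite on the whole space.

Let $N\subset\R^\nu$ be a closed connected smooth submanifold and $B^m$ the unit ball of $\R^m$. We say that $N$ has the \emph{weak approximation property} for the exponent $p>1$ if, for every $m$, each $u\in W^{1,p}(B^m;N)$ is the weak limit of a sequence in $C^\infty(\overline{B^m};N)$. For non-integer $p$, this holds exactly when $\pi_{\lfloor p\rfloor}(N)=0$, see \cite{Bet91,HaL03}. For integers $p\geq2$, the characterization of such targets is an open problem, and the literature divides into two groups.

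On the one hand, the property holds for $\Sp^2$ with $p=2$ \cite{BBC90}, for $(p-1)$-connected targets \cite{Haj94}, and for simply connected targets with $p=2$ \cite{PaR03}. In these cases, $\pi_p(N)$ is detected by homology, so that the least $p$-energy of a map $\Sp^p\to N$ grows linearly along the multiples of a class of infinite order.

On the other hand, the least $3$-energy of a map $\Sp^3\to\Sp^2$ with Hopf invariant $k$ is of order $|k|^{3/4}$ \cite{Riv98}. Hardt \& Rivi\`ere \cite{HaR03,HaR08} observed that connecting singularities of this kind leads to transport problems with a concave cost. The exponent $p/(p+1)$ is critical for branched transport in dimension $p+1$, and Bethuel \cite{Bet20} used the resulting logarithmic divergence to disprove the weak approximation property for $\Sp^2$ with $p=3$. Detaille \& Van Schaftingen \cite{DVS24} did the same for $\Sp^{2n}$ with $p=4n-1$ and constructed a counterexample for every integer $p\geq2$. For recent work on the relation between point singularities and approximability, we refer to \cite{CaO26}.

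These results leave open whether the energy growth is what separates the two groups: \emph{does sublinear growth along a class of infinite order, or at least growth with the critical exponent $p/(p+1)$, force the weak approximation property to fail?} Our main result gives a negative answer.

\begin{theorem}[Weak approximation at critical growth]\label{theo:main}
For every integer $p\geq5$, there is a closed simply connected manifold $N$ with the following properties:
\begin{itemize}
\item[$i)$] $H_p(N;\Z)=0$, and there is an isomorphism $\deg:\pi_p(N)\to\Z$;
\item[$ii)$] there is $C>0$ such that, for all $k\in\Z$,
\[
C^{-1}|k|^{\frac p{p+1}}\leq\inf\Big\{\int_{\Sp^p}|\nabla f|^p: f:\Sp^p\to N\text{ Lipschitz},\ \deg f=k\Big\}\leq C|k|^{\frac p{p+1}};
\]
\item[$iii)$] for every $m$ and every $u\in W^{1,p}(B^m;N)$, there are $u_n\in C^\infty(\overline{B^m};N)$ with $u_n\rightharpoonup u$ in $W^{1,p}$ and
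\begin{equation}\label{linear_bound}
\limsup_{n\to\infty}\int_{B^m}|\nabla u_n|^p\leq C(m,p,N)\int_{B^m}|\nabla u|^p.
\end{equation}
\end{itemize}
\end{theorem}

A few comments help to place this statement.
\begin{itemize}
\item[(i)] The group $\pi_p(N)$, its Hurewicz map, and its energy growth do not determine whether weak approximation holds. For instance, $\Sp^6$ satisfies $i)$ and $ii)$ with $p=11$, but violates $iii)$ by \cite{DVS24}.
\item[(ii)] The target does not depend on $m$, so singular sets of every dimension are covered. The proof shows that they can always be connected, with the critical concave cost, at a price bounded linearly by the energy; see Proposition~\ref{prop:filling}.
\item[(iii)] The manifold $N$ is constructed for this purpose and has large Betti numbers. We do not characterize all targets with the weak approximation property, and we make no assertion for $p\leq4$.
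\end{itemize}

We derive Theorem~\ref{theo:main} from a general criterion, whose set-up is as follows. Let $N$ be closed and simply connected, with $H^p(N;\R)=0$ and an isomorphism $\deg:\pi_p(N)\to\Z$. Let $q_1,q_2,q_3$ be integers with
\begin{equation}\label{degrees}
q_1+q_2+q_3=p+1\qquad\text{and}\qquad 2\leq q_i\leq \tfrac p2,
\end{equation}
and let $V_i$ be a finite-dimensional normed space of smooth closed $q_i$-forms on $N$. We assume that $v_1\wedge v_2\wedge v_3$ is exact for each triple $v=(v_1,v_2,v_3)\in V_1\times V_2\times V_3$, and we fix primitives $\zeta_v$ that depend trilinearly on $v$. Every triple defines a Hopf-type invariant of Lipschitz maps $f:\Sp^p\to N$, namely
\begin{equation}\label{hopf_invariant}
H_v(f)=\int_{\Sp^p}\theta\wedge f^*v_2\wedge f^*v_3-\int_{\Sp^p}f^*\zeta_v,\qquad\text{where } d\theta=f^*v_1.
\end{equation}
A triple is called \emph{admissible} if its entries have norm at most $1$ and $H_v=\deg$. Two triples $v,v'$ are \emph{adjacent} if, for some labeling $\{i,j,k\}=\{1,2,3\}$,
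\[
v_i=v_i'\qquad\text{and}\qquad v_j\wedge v_k-v_j'\wedge v_k'\ \text{ is exact.}
\]
Finally, $\Wcal$ denotes the family of all products $W=W_1\times W_2\times W_3$ of subspaces $W_i\subset V_i$ of codimension at most $d_p:=2^{2p+1}$. Our hypotheses are:
\begin{itemize}
\item[(H1)] There is $C>0$ such that every $k\in\Z$ is the degree of a map $f:\Sp^p\to N$ with $\Lip f\leq C|k|^{1/(p+1)}$.
\item[(H2)] There are $\Lambda>0$ and, for each $W\in\Wcal$, an admissible triple $v(W)\in W$ with the following property: if $W,W'\in\Wcal$ and $W'\subset W$, then $v(W)$ and $v(W')$ are joined by a chain of at most $\Lambda$ admissible triples in $W$, each adjacent to the next.
\end{itemize}

\begin{theorem}[A criterion for weak approximation]\label{theo:criterion}
If $N$ satisfies (H1) and (H2), then the statements $ii)$ and $iii)$ of Theorem~\ref{theo:main} hold.
\end{theorem}

Let us explain the role of (H2). Moving the singularities of $u$ from one dyadic grid to the next coarser one costs at most a multiple of the energy of $u$. The difficulty is that the same energy may be charged at every scale. Hypothesis (H2) allows us to compute the charge on each cell with forms whose pullbacks have vanishing local average there. The cost is then controlled by the oscillation of the pullbacks at the scale of the cell, and these oscillations are summable over all scales. Neighboring cells use different forms, and the chains in (H2) serve to compare them.

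Several ideas come from earlier work. Invariants such as \eqref{hopf_invariant} and their estimates by the energy were studied in \cite{HaR08}. Berdnikov, Guth \& Manin \cite{BGM24} discovered, in their work on degrees of Lipschitz maps, that a cohomology ring which does not fit into an exterior algebra forces oscillations at all scales, and that Littlewood--Paley theory limits these oscillations. We also rely on \cite{BeM22,BGM24} to verify (H1). Averaging over translated grids and extending from skeleta are classical tools, see \cite{FeF60,Whi86,Bet91,HaL03}.

The paper proceeds as follows. Section~\ref{sec:prelim} collects tools for differential forms and dyadic grids. The filling estimate, which is the core of the argument, is proved in Section~\ref{sec:filling}, and Theorem~\ref{theo:criterion} is deduced from it in Section~\ref{sec:approx}. In Section~\ref{sec:examples}, we construct targets that satisfy (H1) and (H2), which proves Theorem~\ref{theo:main}.

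\section{Preliminaries and tools}\label{sec:prelim}

\subsection{Notation}
Throughout, $\gamma=\frac p{p+1}$. We write $A\lesssim B$ if $A\leq CB$ with a constant that depends only on $m$, $p$, $N$, and the data in (H1) and (H2). Integrals of functions over polyhedra refer to the Hausdorff measure of the appropriate dimension. Cells are oriented, cochains have integer coefficients, and $\delta$ is the coboundary operator.

Forms on polyhedra are flat forms in the sense of Whitney \cite{Whi57}, that is, bounded forms with bounded differential. They include piecewise smooth forms with compatible restrictions, can be pulled back by Lipschitz maps, and obey the theorems of Stokes and de Rham.

\subsection{Tools for differential forms}
All polyhedral $p$-spheres and $p$-discs below are, up to scaling, uniformly bi-Lipschitz equivalent to the round ones. For closed forms $a_1,a_2,a_3$ of degrees $q_1,q_2,q_3$ on such an oriented sphere $\Sigma$, set
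\[
\Hcal_\Sigma(a_1,a_2,a_3)=\int_\Sigma\theta_1\wedge a_2\wedge a_3,\qquad\text{where }d\theta_1=a_1.
\]
Since $a_2\wedge a_3$ is exact, this does not depend on the choice of $\theta_1$.

\begin{lemma}[The Hopf functional]\label{lem:hopf}
\leavevmode
\begin{itemize}
\item[$i)$] Under permutations of its arguments, $\Hcal_\Sigma$ changes sign like the wedge product, and
\[
|\Hcal_\Sigma(a_1,a_2,a_3)|^\gamma\lesssim\sum_{i=1}^3\int_\Sigma|a_i|^{p/q_i}.
\]
\item[$ii)$] If the $a_i$ are closed forms on a $(p-1)$-connected polyhedron, then $\Hcal_\Sigma(a_1,a_2,a_3)$ depends additively on the cycle $\Sigma$ in this polyhedron.
\item[$iii)$] A closed $q$-form $a$ on a $p$-disc $D$, with $2\leq q<p$, has a primitive $\theta$ such that
\[
\|\theta\|_{L^{p/(q-1)}(D)}+\|\theta\|_{L^{(p-1)/(q-1)}(\partial D)}\lesssim\|a\|_{L^{p/q}(D)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The estimates are invariant under scaling, so we may work on the unit sphere and the unit ball. There, a bounded closed $q$-form $a$ has a primitive with $\|\theta\|_{W^{1,t}}\leq C_t\|a\|_{L^t}$ for all $1<t<\infty$; this follows from Hodge theory on the sphere and from \cite{IwL93} on the ball. The Sobolev and trace inequalities with $t=p/q$ give $iii)$. Together with H\"older's inequality, the Sobolev inequality also gives $|\Hcal_\Sigma|\lesssim\prod_i\|a_i\|_{L^{p/q_i}}$, which implies the estimate in $i)$. The sign rule follows by integrating $d(\theta_1\wedge\theta_2\wedge a_3)$ over $\Sigma$. For $ii)$, use a single primitive of $a_1$ on the whole polyhedron.
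\end{proof}

If we apply $i)$ to \eqref{hopf_invariant} with an admissible triple, we find $|\deg f|\lesssim E^{1/\gamma}+E$ for $E=\int_\Sigma|\nabla f|^p$. Since the degree is an integer, it follows that
\begin{equation}\label{degree_energy}
|\deg f|^\gamma\lesssim\int_\Sigma|\nabla f|^p\qquad\text{for all Lipschitz maps }f:\Sigma\to N.
\end{equation}

The upper bound on $q_i$ in \eqref{degrees} is needed for the following standard inequality.

\begin{lemma}[Summability over scales]\label{lem:LP}
Let $\psi\in C_c^\infty(\R^m)$ have integral zero, $\psi_s=s^{-m}\psi(\cdot/s)$, and $2\leq t<\infty$. Then, for $f\in L^t(\R^m)$,
\[
\sum_{j\in\Z}\|f*\psi_{2^{-j}}\|_{L^t}^t+\int_0^\infty\|f*\psi_s\|_{L^t}^t\,\frac{ds}s\leq C(\psi,t)\|f\|_{L^t}^t.
\]
\end{lemma}

\begin{proof}
For $t=2$, use Plancherel's theorem and $|\hat\psi(\xi)|\leq C\min\{|\xi|,|\xi|^{-1}\}$. The general case follows by interpolation with the bound $\sup_s\|f*\psi_s\|_{L^\infty}\leq C\|f\|_{L^\infty}$.
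\end{proof}

\subsection{Tools for dyadic grids}
Let $m\geq p+1$. For $a\in(-\frac12,0)^m$ and $j\geq0$, let $K_j$ be the subdivision of $a+[0,1]^m$ into cubes of side length $r_j=2^{-j}$. We denote the set of its $k$-cells by $K_j^k$, the center of a cell $\tau$ by $x_\tau$, and the average over $a$ by $\Av$. For $f\geq0$, Fubini's theorem yields
\begin{equation}\label{averaging}
\Av\sum_{\tau\in K_j^k}f(x_\tau)\lesssim r_j^{-m}\int_{\R^m}f\qquad\text{and}\qquad\Av\sum_{\tau\in K_j^k}\int_\tau f\lesssim r_j^{k-m}\int_{\R^m}f.
\end{equation}
The \emph{children} of $\tau\in K_j^k$ are the $2^k$ cells of $K_{j+1}^k$ contained in it. Summation over the children defines a cochain map $S$ from $K_{j+1}$ to $K_j$. For a cochain $b$ of degree $p$ or $p+1$ on $K_j$, let
\[
\Mass_j(b)=r_j^{m-p}\sum_\tau|b(\tau)|^\gamma .
\]
This quantity is subadditive in $b$.

To pass between scales, we use a product-type approximation of the identity that is constant on a periodic family of cubes. Such collapsing maps belong to the deformation technique of \cite{FeF60}; a planar version appears in \cite[Lemma~4.1]{EKR21}.

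\begin{lemma}[Multiscale filling]\label{lem:telescoping}
For $j=0,\dots,J$, let $o_j$ be a $(p+1)$-cocycle and $\beta_j$ a $p$-cochain on $K_j$, and suppose that $So_{j+1}=o_j$ for $j<J$. Then there is a $p$-cochain $b$ on $K_J$ with $\delta b=o_J$ and
\[
\Mass_J(b)\lesssim\Mass_J(\beta_J)+\sum_{j=0}^{J-1}\Mass_j(\beta_j-S\beta_{j+1})+\sum_{j=0}^J\Mass_j(o_j-\delta\beta_j).
\]
The constant does not depend on $J$.
\end{lemma}

\begin{proof}
In one dimension and in units of $r_{j+1}$, consider the map that sends $[2k,2k+1]$ affinely onto $[2k,2k+2]$ and is constant on $[2k+1,2k+2]$. Its $m$-fold product is a cellular map $K_{j+1}\to K_j$. Let $P$ be the induced pullback of cochains. Each $p$-cell of $K_j$ is the image of at most $2^{m-p}$ $p$-cells of $K_{j+1}$, and hence
\begin{equation}\label{no_loss}
\Mass_{j+1}(Pb)\leq\Mass_j(b)\qquad\text{for all $p$-cochains $b$ on $K_j$.}
\end{equation}
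In one dimension, the collapse followed by subdivision is chain homotopic to the identity; the homotopy sends the vertex $2k+1$ to $-[2k+1,2k+2]$ and all other cells to zero. By taking tensor products and dualizing, we obtain an operator $h$ with $\id-PS=\delta h+h\delta$. The entries of its matrix, and the number of nonzero entries in each row and column, are bounded in terms of $m$. Thus, $\Mass_{j+1}(hz)\lesssim\Mass_{j+1}(z)$ for $(p+1)$-cochains $z$.

Set $z_j=o_j-\delta\beta_j$ and $g_j=\beta_j-S\beta_{j+1}$, so that $Sz_{j+1}=z_j+\delta g_j$. Since $K_0$ is a single cube, there is $b_0$ with $\delta b_0=z_0$ and $\Mass_0(b_0)\lesssim\Mass_0(z_0)$. Define recursively
\[
b_{j+1}=P(b_j+g_j)+hz_{j+1}.
\]
By induction, $\delta b_{j+1}=PSz_{j+1}+\delta hz_{j+1}=z_{j+1}$, and \eqref{no_loss} gives
\[
\Mass_{j+1}(b_{j+1})\leq\Mass_j(b_j)+\Mass_j(g_j)+C\,\Mass_{j+1}(z_{j+1}).
\]
The cochain $b=b_J+\beta_J$ has the desired properties.
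\end{proof}

\section{Proof of the filling estimate}\label{sec:filling}

In this section, we assume (H2) and $m\geq p+1$. Let $Q'=(-3,3)^m$, and let $u\in W^{1,p}(Q';N)$ be smooth outside a finite union of planes of dimension $m-p-1$. For almost every translation $a$, the $p$-skeleta of all the grids $K_j$ miss these planes, and we consider only such translations. The singularities of $u$ are recorded by the obstruction cochains
\[
o_j(\sigma)=\deg(u|_{\partial\sigma}),\qquad\sigma\in K_j^{p+1}.
\]
By the Hurewicz theorem, the degree of a map defined on a $(p-1)$-connected polyhedron is additive on $p$-cycles. Therefore, $\delta o_j=0$ and $So_{j+1}=o_j$.

\begin{proposition}[Filling with critical cost]\label{prop:filling}
For every $J$, there are a translation $a$ and a $p$-cochain $b$ on $K_J$ such that $\delta b=o_J$ and
\[
r_J^{m-p}\sum_{\tau\in K_J^p}\Big(\int_\tau|\nabla u|^p+|b(\tau)|^\gamma\Big)\lesssim\int_{Q'}|\nabla u|^p.
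\]
\end{proposition}

We first introduce the quantities that control the errors. Fix an even function $\varphi\in C_c^\infty(B^m)$ with $\varphi\geq0$ and $\int\varphi=1$. For $w\in V_i$, the pullback $u^*w$ lies in $L^{p/q_i}$, and it is closed in the sense of distributions since $q_i+1\leq p$. We extend it to $(x,s)\in[-1,1]^m\times[0,1]$ by averaging its pullbacks under the maps $(x,s)\mapsto x+sy$, that is,
\[
\Omega_w(x,s)=\int(u^*w)(x+sy)\varphi(y)\,dy+ds\wedge\int\iota_y(u^*w)(x+sy)\varphi(y)\,dy,
\]
where $\iota_y$ is the contraction with $y$. The form $\Omega_w$ is smooth and closed for $s>0$. Near the $p$-skeleta, it is smooth up to $s=0$, where it restricts to $u^*w$. For a triple $v$, we abbreviate $\Omega_v=(\Omega_{v_1},\Omega_{v_2},\Omega_{v_3})$.

Let $\omega^i$ be the list of the forms $u^*w$, with $w$ running through a fixed basis of $V_i$, extended by zero outside $Q'$. Set
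\[
\omega^i_s(x)=\int\omega^i(x+sy)\varphi(y)\,dy\qquad\text{and}\qquad\mu^i_s(x)=\int\iota_y\omega^i(x+sy)\varphi(y)\,dy.
\]
Further, let $G$ be the Hardy--Littlewood maximal function of $|\nabla u|\one_{Q'}$. Then $\int G^p\lesssim\int_{Q'}|\nabla u|^p$, and $|\nabla u|\leq G$ on the $p$-skeleta.

For a $p$-cell $\tau$ of side length $r$, which we identify with $\tau\times\{0\}$, we define the \emph{cap}
\[
\hat\tau=(\partial\tau\times[0,r])\cup(\tau\times\{r\}),
\]
oriented so that $\partial\hat\tau=\partial\tau$, and the sphere $\Sigma(\tau)=\tau-\hat\tau$. We associate with $\tau$ the two scale-invariant numbers
\[
A(\tau)=\sum_{i=1}^3\int_{\hat\tau}\big(|\omega^i_s(x)-\omega^i_r(x_\tau)|+|\mu^i_s(x)|\big)^{p/q_i}\qquad\text{and}\qquad X(\tau)=\int_{\partial\tau}G^{p-1}.
\]
The cell $\tau$ is called \emph{calm} if $X(\tau)\leq\eps_0$, and \emph{rough} otherwise. The constant $\eps_0=\eps_0(m,p,N)\in(0,1)$ will be fixed in the proof of Proposition~\ref{prop:filling}. Finally, we set
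\[
\Theta(\tau)=\begin{cases}A(\tau)&\text{if $\tau$ is calm,}\\ A(\tau)+X(\tau)&\text{if $\tau$ is rough.}\end{cases}
\]

\begin{lemma}[Summability of the errors]\label{lem:summable}
It holds that
\[
\Av\sum_{j=0}^\infty r_j^{m-p}\sum_{\tau\in K_j^p}\Theta(\tau)\lesssim\int_{Q'}|\nabla u|^p.
\]
\end{lemma}

\begin{proof}
\textit{Step 1: The rough cells.} Choose $\eps_1>0$ with $2p\,\eps_1^{p-1}\leq\eps_0/2$. The part of $\partial\tau$ where $rG\leq\eps_1$ contributes at most $\eps_0/2$ to $X(\tau)$. Hence, a rough cell satisfies
\[
X(\tau)\leq2\int_{\partial\tau}G^{p-1}\one_{\{rG>\eps_1\}}.
\]
By \eqref{averaging}, the total contribution of these terms is bounded by a multiple of
\[
\int_{\R^m}G^{p-1}\sum_{j}r_j^{-1}\one_{\{r_j^{-1}<G/\eps_1\}}\lesssim\int_{\R^m}G^p.
\]

\textit{Step 2: The oscillation terms.} Fix $i$, drop it from the notation, and let $t=p/q_i\geq2$. The functions $s\nabla\omega_s$, $s\partial_s\omega_s$, and $\mu_s$ are obtained by convolving the components of $\omega$ with rescaled test functions of integral zero. By Lemma~\ref{lem:LP}, the sum $D(s)$ of their $L^t$-norms satisfies
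\begin{equation}\label{D_sum}
\sum_jD(r_j)^t+\int_0^\infty D(s)^t\,\frac{ds}s\lesssim\|\omega\|_{L^t}^t\lesssim\int_{Q'}|\nabla u|^p.
\end{equation}
Let $r=r_j$. For $|h|\leq\sqrt p\,r$, we have $\|\omega_r(\cdot+h)-\omega_r\|_{L^t}\lesssim D(r)$. For $0<s<r$, H\"older's inequality gives
\[
\|\omega_s-\omega_r\|_{L^t}^t\leq\Big(\int_s^rD(\varrho)\,\frac{d\varrho}\varrho\Big)^t\lesssim\Big(\frac rs\Big)^{1/2}\int_s^rD(\varrho)^t\,\frac{d\varrho}\varrho.
\]
We write the points of $\hat\tau$ as $(x_\tau+h,s)$ and apply the first inequality in \eqref{averaging} for fixed $(h,s)$ and each direction of $\tau$. This yields
\begin{align*}
\Av\,r^{m-p}\sum_{\tau\in K_j^p}\int_{\hat\tau}\big(|\omega_s(x)-\omega_r(x_\tau)|+|\mu_s(x)|\big)^t
&\lesssim D(r)^t+\frac1r\int_0^r\big(\|\omega_s-\omega_r\|_{L^t}^t+D(s)^t\big)\,ds\\
&\lesssim D(r)^t+\int_0^r\Big(\frac\varrho r\Big)^{1/2}D(\varrho)^t\,\frac{d\varrho}\varrho.
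\end{align*}
Since $\sum_{r_j\geq\varrho}(\varrho/r_j)^{1/2}\lesssim1$, summation over $j$ and \eqref{D_sum} finish the proof.
\end{proof}

Next, we adapt the forms to the cell. For a $p$-cell $\tau$ of side length $r$, let $W_i(\tau)$ be the space of all $w\in V_i$ for which the restriction of $\Omega_w$ to $\tau\times\{r\}$ vanishes at the point $(x_\tau,r)$. Its codimension is at most $\binom p{q_i}\leq2^p$. We write $W(\tau)=W_1(\tau)\times W_2(\tau)\times W_3(\tau)$. By the definition of $A(\tau)$, the restrictions to the cap satisfy
\begin{equation}\label{killed}
\int_{\hat\tau}\big|\Omega_w|_{\hat\tau}\big|^{p/q_i}\lesssim A(\tau)\qquad\text{for all $w\in W_i(\tau)$ with $\|w\|\leq1$.}
\end{equation}
For an admissible triple $v$, we define the real number
\[
B_v(\tau)=\Hcal_{\Sigma(\tau)}(\Omega_v)-\int_\tau u^*\zeta_v .
\]
One may think of it as the flux of charge through $\tau$ that is carried by scales below $r$. It can be large, but the next lemma shows that it depends little on the choice of $v\in W(\tau)$. The point is that no integral over $\tau$ itself appears in the bound.

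\begin{lemma}[Change of representation]\label{lem:change}
If $v,v'\in W(\tau)$ are adjacent admissible triples, then
\[
|B_v(\tau)-B_{v'}(\tau)|^\gamma\lesssim1+A(\tau)+X(\tau).
\]
\end{lemma}

\begin{proof}
By the sign rule in Lemma~\ref{lem:hopf}\,$i)$, we may assume that $v_1=v_1'$, and we write $q=q_1$. There is a $(p-q)$-form $\eta$ on $N$ with $d\eta=v_2\wedge v_3-v_2'\wedge v_3'$. Since $H^p(N;\R)=0$, there is also a $(p-1)$-form $\kappa$ with
\[
\zeta_v-\zeta_{v'}=(-1)^qv_1\wedge\eta+d\kappa .
\]
We choose $\eta$ and $\kappa$ by means of linear right inverses of $d$ on fixed finite-dimensional spaces of exact forms, so that they are bounded independently of $v$ and $v'$.

Let $R=\Omega_{v_2}\wedge\Omega_{v_3}-\Omega_{v_2'}\wedge\Omega_{v_3'}$, and let $\theta$ be a primitive of $\Omega_{v_1}$ on $\Sigma(\tau)$. On $\tau$, we have $R=d(u^*\eta)$, and hence
\[
\theta\wedge R-(-1)^qu^*(v_1\wedge\eta)=(-1)^{q-1}d(\theta\wedge u^*\eta).
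\]
By Stokes' theorem,
\begin{equation}\label{only_cap}
B_v(\tau)-B_{v'}(\tau)=(-1)^{q-1}\int_{\partial\tau}\theta\wedge u^*\eta-\int_{\hat\tau}\theta\wedge R-\int_{\partial\tau}u^*\kappa .
\end{equation}
The right-hand side involves $\theta$ only on the disc $\hat\tau$. Any other primitive of $\Omega_{v_1}$ on this disc has the form $\theta+d\psi$, and using it changes the right-hand side by
\[
(-1)^{q-1}\int_{\partial\tau}d\psi\wedge u^*\eta-\int_{\partial\tau}\psi\wedge d(u^*\eta)=(-1)^{q-1}\int_{\partial\tau}d(\psi\wedge u^*\eta)=0.
\]
We may therefore evaluate \eqref{only_cap} with the primitive from Lemma~\ref{lem:hopf}\,$iii)$. H\"older's inequality and \eqref{killed} then give
\[
|B_v(\tau)-B_{v'}(\tau)|\lesssim A(\tau)^{\frac qp}X(\tau)^{\frac{p-q}{p-1}}+A(\tau)^{\frac{p+1}p}+X(\tau).
\]
The claim follows, since $\frac qp+\frac{p-q}{p-1}\leq\frac{p+1}p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:filling}]
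Set $B(\tau)=B_{v(W(\tau))}(\tau)$. We first show that $B$ has the properties required of $\beta_j$ in Lemma~\ref{lem:telescoping}, up to bounded errors, and then replace it by integers in such a way that the errors vanish on calm cells.\medskip

\textit{Step 1: Comparison of neighboring cells.} Observe that $1+A(\tau)+X(\tau)\lesssim1+\Theta(\tau)$. Hence, (H2) and Lemma~\ref{lem:change} imply
\begin{equation}\label{common}
|B(\tau)-B_{v(W')}(\tau)|^\gamma\lesssim1+\Theta(\tau)\qquad\text{for all $W'\in\Wcal$ with $W'\subset W(\tau)$.}
\end{equation}

Let $\sigma$ be a $(p+1)$-cell of side length $r$, and orient its $2p+2$ faces $\tau$ as parts of $\partial\sigma$. The intersection $W'$ of the spaces $W(\tau)$ belongs to $\Wcal$. Let $v=v(W')$. We have the identity of cycles
\begin{equation}\label{cycles1}
\sum_{\tau\subset\partial\sigma}\Sigma(\tau)=\partial\sigma-\partial\sigma\times\{r\}
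\end{equation}
in the $(p-1)$-connected polyhedron $\partial\sigma\times[0,r]$. By Lemma~\ref{lem:hopf}\,$ii)$ and the admissibility of $v$,
\[
\sum_{\tau\subset\partial\sigma}B_v(\tau)=\deg(u|_{\partial\sigma})-\Hcal_{\partial\sigma\times\{r\}}(\Omega_v).
\]
The sphere $\partial\sigma\times\{r\}$ is covered by the caps of the faces, and $v\in W(\tau)$ for each face. Thus, Lemma~\ref{lem:hopf}\,$i)$, \eqref{killed}, and \eqref{common} yield
\begin{equation}\label{B_faces}
\Big|\deg(u|_{\partial\sigma})-\sum_{\tau\subset\partial\sigma}B(\tau)\Big|^\gamma\lesssim1+\sum_{\tau\subset\partial\sigma}\Theta(\tau).
\end{equation}

Now let $\tau$ be a $p$-cell of side length $r$ with children $\tau'$. The intersection $W'$ of $W(\tau)$ and all $W(\tau')$ belongs to $\Wcal$, because $(2^p+1)2^p\leq d_p$. Moreover,
\begin{equation}\label{cycles2}
\Sigma(\tau)-\sum_{\tau'}\Sigma(\tau')=\pm\partial\big(\tau\times[\tfrac r2,r]\big).
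\end{equation}
For $v=v(W')$, the number $B_v(\tau)-\sum_{\tau'}B_v(\tau')$ is therefore the Hopf functional of $\Omega_v$ on the sphere on the right-hand side of \eqref{cycles2}. This sphere is covered by the caps of $\tau$ and of its children. As before, we obtain
\begin{equation}\label{B_children}
\Big|B(\tau)-\sum_{\tau'}B(\tau')\Big|^\gamma\lesssim1+\Theta(\tau)+\sum_{\tau'}\Theta(\tau').
\end{equation}

\textit{Step 2: Calm cells.} Here we project mollifications onto $N$, as in \cite{ScU83}. Let $u_s(x)=\int u(x+sy)\varphi(y)\,dy$. Suppose that $\tau$ is calm with side length $r$, and that
\begin{equation}\label{cone}
0<s\leq r\qquad\text{and}\qquad\dist(x,\partial\tau)\leq2s.
\end{equation}
The set $\partial\tau\cap B(x,3s)$ has measure $\gtrsim s^{p-1}$, and at each of its points, $G\gtrsim s^{-m}\int_{B(x,s)}|\nabla u|$. Together with Poincar\'e's inequality, this shows for $x\in a+[0,1]^m$ that
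\[
\dist(u_s(x),N)\lesssim s^{1-m}\int_{B(x,s)}|\nabla u|\lesssim\eps_0^{1/(p-1)},
\]
with constants independent of $\eps_0$. We fix $\eps_0$ so small that $u_s(x)$ lies in a compact tubular neighborhood of $N$, and we let $U(x,s)$ be its nearest point projection onto $N$. Then
\begin{equation}\label{gradU}
|\nabla U(x,s)|\lesssim\min\{G(x),s^{-1}\}.
\end{equation}
In particular, $U$ is defined on the cap $\hat\tau$. It is Lipschitz there and equal to $u$ on $\partial\tau$, because $u$ is smooth near $\tau$. Since $\int_0^\infty\min\{G,s^{-1}\}^p\,ds\lesssim G^{p-1}$, we have
\begin{equation}\label{cap_energy}
\int_{\hat\tau}|\nabla U|^p\lesssim1+X(\tau)\lesssim1.
\end{equation}

For a calm cell, let $\beta(\tau)$ be the degree of the map $f_\tau:\Sigma(\tau)\to N$ that equals $u$ on $\tau$ and $U$ on $\hat\tau$. With $v=v(W(\tau))$, it follows from $\beta(\tau)=H_v(f_\tau)$ that
\[
B(\tau)-\beta(\tau)=\Hcal_{\Sigma(\tau)}(\Omega_v)-\Hcal_{\Sigma(\tau)}(f_\tau^*v)-\int_{\hat\tau}U^*\zeta_v.
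\]
Glue $\tau$ and two copies of $\hat\tau$ along $\partial\tau$, and equip these three discs with the forms $u^*v$, $\Omega_v$, and $U^*v$, respectively. By Lemma~\ref{lem:hopf}\,$ii)$, the difference of the two Hopf functionals above is the Hopf functional on the sphere formed by the two caps. We conclude from Lemma~\ref{lem:hopf}\,$i)$, \eqref{killed}, and \eqref{cap_energy} that
\begin{equation}\label{rounding}
|B(\tau)-\beta(\tau)|^\gamma\lesssim1+\Theta(\tau).
\end{equation}

\textit{Step 3: The integer cochains.} For a rough cell, let $\beta(\tau)$ be an integer nearest to $B(\tau)$, chosen to change sign with the orientation. Then \eqref{rounding} holds for all cells. Denote by $\beta_j$ the resulting $p$-cochain on $K_j$. We claim that
\begin{align}
|(o_j-\delta\beta_j)(\sigma)|^\gamma&\lesssim\sum_{\tau\subset\partial\sigma}\Theta(\tau),\label{final1}\\
|(\beta_j-S\beta_{j+1})(\tau)|^\gamma&\lesssim\Theta(\tau)+\sum_{\tau'}\Theta(\tau'),\label{final2}\\
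|\beta_j(\tau)|^\gamma&\lesssim\Theta(\tau)+\int_\tau G^p+r_j\int_{\partial\tau}G^p.\label{final3}
\end{align}
If one of the $p$-cells involved in \eqref{final1} or \eqref{final2} is rough, then the right-hand side is at least $\eps_0$. In this case, the estimate follows from \eqref{rounding} together with \eqref{B_faces} or \eqref{B_children}.

If all the cells involved are calm, the left-hand sides vanish. Indeed, by \eqref{cycles1} and \eqref{cycles2}, they are given by the degrees of $U$ on the boundaries of $\sigma\times\{r_j\}$ and $\tau\times[r_j/2,r_j]$, respectively. The points of these two sets satisfy \eqref{cone}, so $U$ extends continuously to them and the degrees are zero.

For calm cells, \eqref{final3} follows from \eqref{degree_energy} and \eqref{gradU}. For rough cells, Lemma~\ref{lem:hopf}\,$i)$ and \eqref{killed} give $|B(\tau)|^\gamma\lesssim1+A(\tau)+\int_\tau|\nabla u|^p$, and $1\lesssim\Theta(\tau)$.\medskip

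\textit{Step 4: Choice of the translation.} By Lemma~\ref{lem:summable} and \eqref{averaging}, there is a set of translations $a$ of positive measure for which
\[
\sum_{j=0}^Jr_j^{m-p}\sum_{\tau\in K_j^p}\Theta(\tau)+r_J^{m-p}\sum_{\tau\in K_J^p}\Big(\int_\tau G^p+r_J\int_{\partial\tau}G^p\Big)\lesssim\int_{Q'}|\nabla u|^p.
\]
For such a translation, the assertion follows from Lemma~\ref{lem:telescoping} and \eqref{final1}--\eqref{final3}.
\end{proof}

\section{Proof of Theorem~\ref{theo:criterion}}\label{sec:approx}

It remains to convert the cochain of Proposition~\ref{prop:filling} into an approximating map. This follows the familiar pattern of \cite{Whi86,Bet91,HaL03}.

\begin{proof}[Proof of Theorem~\ref{theo:criterion}]
Statement $ii)$ is the combination of (H1) and \eqref{degree_energy}. If $m\leq p$, smooth maps are strongly dense \cite{ScU83}, so we let $m\geq p+1$.\medskip

\textit{Step 1: Reductions.} The ball is bi-Lipschitz equivalent to $Q=(0,\frac12)^m$, and Lipschitz maps into $N$ are strong $W^{1,p}$-limits of smooth ones. Hence, it suffices to find Lipschitz approximations of a given $u\in W^{1,p}(Q;N)$. We extend $u$ to $Q'$ by reflections. Maps that are smooth outside a finite union of $(m-p-1)$-planes are strongly dense in $W^{1,p}(Q';N)$, see \cite{Bet91} and \cite[Theorem~2]{BPV15}. By a diagonal argument, we may thus assume that $u$ is as in Section~\ref{sec:filling}, and it is enough to construct Lipschitz maps $u_J:Q\to N$ with
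\begin{equation}\label{goal}
u_J\to u\text{ in measure}\qquad\text{and}\qquad\int_Q|\nabla u_J|^p\leq C\int_{Q'}|\nabla u|^p+\frac1J .
\end{equation}
Fix $J$, and take $a$ and $b$ from Proposition~\ref{prop:filling}. Notice that $Q\subset a+[0,1]^m$.\medskip

\textit{Step 2: Removing the obstruction.} In each $\tau\in K_J^p$ with $b(\tau)\neq0$, consider concentric balls of radii $\varrho$ and $2\varrho$, with $\varrho$ small. We make $u$ constant on the smaller ball by composing it with a $2$-Lipschitz map that is the identity outside the larger one; this is the simplest case of the opening construction of \cite{BrL01}, and it changes the energy on $\tau$ by $O(\varrho^p)$. Into the smaller ball, we then insert a Lipschitz map with the same constant boundary value and degree $-b(\tau)$. By (H1) and the scale invariance of the $p$-energy in dimension $p$, its energy can be taken to be $\lesssim|b(\tau)|^\gamma$. Here, the base point is adjusted along a path of bounded length.

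The resulting Lipschitz map $g_p$ on the $p$-skeleton has the obstruction cochain $o_J-\delta b=0$, so it extends continuously to the $(p+1)$-skeleton. The $p$-skeleton of a subdivided cube is contractible within the $(p+1)$-skeleton. Therefore, $g_p$ is null-homotopic and extends continuously to the whole cube.\medskip

\textit{Step 3: Extension with controlled energy.} Let $p<k\leq m$. Suppose that $g_{k-1}$ is a Lipschitz map on the $(k-1)$-skeleton that has a continuous, and hence also a Lipschitz, extension $\bar g$ to the whole cube. On each $k$-cell $\sigma$, in coordinates centered at $x_\sigma$, define
\[
g_k(x)=\bar g\Big(\frac x{\max\{\varrho_k,\,2|x|_\infty/r_J\}}\Big)
\]
with a small $\varrho_k>0$. The map $g_k$ extends $g_{k-1}$ and is homotopic to the restriction of $\bar g$, so it extends again to the whole cube. Since $k>p$,
\[
\int_\sigma|\nabla g_k|^p\leq Cr_J\int_{\partial\sigma}|\nabla g_{k-1}|^p+\varrho_k^{k-p}\int_\sigma|\nabla\bar g|^p.
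\]
Let $u_J=g_m$. If $\varrho,\varrho_{p+1},\dots,\varrho_m$ are chosen successively small enough, Proposition~\ref{prop:filling} gives the energy bound in \eqref{goal}. We can also arrange that, outside a set of measure $1/J$, the value $u_J(x)$ equals the value of $u$ at some point of the closed $m$-cell containing $x$. As $u$ is continuous outside a closed null set, $u_J\to u$ in measure.
\end{proof}

\section{Examples of targets and proof of Theorem~\ref{theo:main}}\label{sec:examples}

Let $p\geq5$, and choose integers $q_1\leq q_2\leq q_3\leq q_1+1$ with sum $p+1$. They satisfy \eqref{degrees}. The cohomology of our target will be modeled on a large honeycomb graph on a torus, with one generator for each edge and one formula for the degree for each vertex.

For $n\geq2$, let $Z=(\Z/n\Z)^2\times\{0,1\}$. We join the vertex $(\alpha_1,\alpha_2,0)$ to
\[
(\alpha_1,\alpha_2,1),\qquad(\alpha_1+1,\alpha_2,1),\qquad(\alpha_1,\alpha_2+1,1)
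\]
by edges of color $1$, $2$, and $3$, respectively. The resulting graph is simple, connected, and bipartite. We regard edges as two-element subsets of $Z$. Each vertex $z$ lies on exactly one edge $e_i(z)$ of color $i$, and the union of these three edges is called the \emph{star} of $z$. Let $E_i$ be the space of real functions on $Z$ that are constant on each edge of color $i$, with the maximum norm.

We begin with the combinatorial counterpart of (H2). A triple $v\in E_1\times E_2\times E_3$ is called \emph{normalized} if $\|v_i\|\leq1$ for all $i$ and
\[
F(v):=\sum_{z\in Z}v_1(z)v_2(z)v_3(z)=1.
\]
Two triples $v,v'$ are \emph{linked} if, for some labeling $\{i,j,k\}=\{1,2,3\}$, we have $v_i=v_i'$ and the function $v_jv_k-v_j'v_k'$ has sum zero over each edge of color $i$.

\begin{lemma}[Selection of triples]\label{lem:selection}
Given an integer $d\geq1$, the following holds for all sufficiently large $n$. To each product $W=W_1\times W_2\times W_3$ of subspaces $W_i\subset E_i$ of codimension at most $d$, one can assign a normalized triple $v(W)\in W$ such that, whenever $W'\subset W$ are two such products, $v(W)$ and $v(W')$ are joined by a chain of at most $8\#Z$ normalized triples in $W$, each linked to the next.
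\end{lemma}

\begin{proof}
A \emph{lift} of an edge $e$ of color $i$ is an element $\one_e-t$ of $W_i$, where the \emph{tail} $t$ is a combination, with coefficients in $[-1,1]$, of the indicator functions of at most $d$ other edges of color $i$. Let $M=16d+8$. We call a vertex $z$ \emph{free} for $W$ if, for every set $T$ of at most $M$ vertices, each of the three edges at $z$ has a lift whose tail vanishes on $T$.\medskip

\textit{Step 1: Most vertices are free.} Fix $i$ and a linear map $\lambda:E_i\to\R^d$ with kernel $W_i$. We select disjoint sets $S_0,\dots,S_M$ of edges of color $i$ one after the other. At each stage, we consider the vectors $\lambda(\one_e)$ of the edges not yet selected, and we choose among them a basis of their span that has maximal volume. Each $S_\ell$ has at most $d$ elements. If $e$ is never selected, Cramer's rule shows, for every $\ell$, that $\lambda(\one_e)$ is a combination of the vectors belonging to $S_\ell$ with coefficients in $[-1,1]$. Thus, $e$ has a lift with tail carried by $S_\ell$.

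Edges of the same color are disjoint, so a set of at most $M$ vertices misses all the edges of some $S_\ell$. Consequently, all but at most $L:=6d(M+1)$ vertices are free.

Let $n>2L$. The $n$ rows $\{\alpha_2=\text{const}\}$ and the $n$ columns $\{\alpha_1=\text{const}\}$ are connected subgraphs, and each row meets each column. More than half of the rows and at least one column consist of free vertices. Hence, the subgraph of free vertices has a unique component $Z(W)$ that contains more than half of $Z$. If $W'\subset W$, every lift for $W'$ is a lift for $W$, and therefore $Z(W')\subset Z(W)$.\medskip

\textit{Step 2: Standard triples.} A \emph{standard triple at $z$} consists of lifts $v_i$ of $e_i(z)$, $i=1,2,3$, whose tails have pairwise disjoint supports that miss the star of $z$. It satisfies
\begin{equation}\label{standard}
v_jv_k=\one_{\{z\}}\qquad\text{for all }j\neq k,
\end{equation}
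and it is normalized. Standard triples exist at every free vertex, as one sees by choosing the tails successively. We let $v(W)$ be any standard triple at a vertex of $Z(W)$.

Given two standard triples at the same free vertex, choose a third one whose tails avoid the six given tails. This is possible because at most $12d+4d+4\leq M$ vertices have to be avoided at each stage. We pass from either given triple to the third one by exchanging one entry at a time. All intermediate triples are standard, and consecutive ones are linked by \eqref{standard}. Thus, the two given triples are joined in six steps.

If $z$ and $z'$ are free and joined by an edge of color $i$, we can choose standard triples $v$ at $z$ and $v'$ at $z'$ with $v_i=v_i'$, by first selecting a tail that avoids both stars. Then $v_jv_k-v_j'v_k'=\one_{\{z\}}-\one_{\{z'\}}$, so $v$ and $v'$ are linked.

For $W'\subset W$, both $v(W)$ and $v(W')$ are standard triples for $W$ at vertices of $Z(W)$. Following a simple path in $Z(W)$ between these vertices gives the desired chain.
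\end{proof}

From now on, $n$ is fixed as in Lemma~\ref{lem:selection} with $d=d_p$. To obtain (H1), we use the following consequence of \cite[Theorem~C]{BGM24} and \cite[Theorem~A]{BeM22}.

\begin{theorem}[Efficient self-maps \cite{BeM22,BGM24}]\label{theo:scalable}
Let $Y$ be a simply connected compact Riemannian manifold, possibly with boundary. Suppose that $Y$ is formal and that $H^*(Y;\R)$ embeds, as a graded algebra, into a finite direct sum of exterior algebras $\Lambda^*\R^{n_i}$. Then there are $C>0$ and an increasing sequence of integers $\ell$ with bounded consecutive ratios such that, for each of them, some $C\ell$-Lipschitz self-map of $Y$ acts as multiplication by $\ell^k$ on $H^k(Y;\R)$ for all $k$.
\end{theorem}

\begin{proposition}[Realization of the graph]\label{prop:target}
There are a closed simply connected manifold $N$ with $H_p(N;\Z)=0$, an isomorphism $\deg:\pi_p(N)\to\Z$ satisfying (H1), and spaces $V_i\cong E_i$ of closed $q_i$-forms on $N$ such that, under these identifications,
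\begin{itemize}
\item[$i)$] all triple products are exact, and $H_v=F(v)\deg$ for every triple $v$;
\item[$ii)$] linked triples are adjacent.
\end{itemize}
\end{proposition}

\begin{proof}
For the background in rational homotopy theory, see \cite{FHT01}.\medskip

\textit{Step 1: The algebra.} Consider the free graded commutative $\Q$-algebra with one generator $x_e$ of degree $q_i$ for each edge $e$ of color $i$. Let $\hat\Acal$ be its quotient by the relations
\begin{align*}
x_ex_{e'}&=0&&\text{if $e,e'$ have the same color or are disjoint,}\\
x_{e_j(z)}x_{e_k(z)}&=x_{e_j(z')}x_{e_k(z')}&&\text{if $\{z,z'\}$ is an edge of color $i$, where $\{i,j,k\}=\{1,2,3\}$, $j<k$.}
\end{align*}
The common value in the second line is denoted by $y_{\{z,z'\}}$. Since the graph has no triangles, the only cubic monomials that can be nonzero are $\mu_z=x_{e_1(z)}x_{e_2(z)}x_{e_3(z)}$. As the graph is connected, they all equal a single element $\mu$ of degree $p+1$. This element is not zero, because the linear functional that is $1$ on each $\mu_z$ and $0$ on all other monomials annihilates the products of generators with relations. Products of four generators vanish.

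Let $\Acal=\hat\Acal/(\mu)$. It is spanned by $1$, the $x_e$, and the $y_e$, and it is concentrated in degrees at most $p-1$. By Sullivan's realization theorem, there is a simply connected formal finite complex $Y$ of dimension at most $p-1$ with $H^*(Y;\Q)=\Acal$, see \cite[Sections~9 and~17]{FHT01}. For $w\in E_i$, we write $x_w=\sum_ew(e)x_e\in H^{q_i}(Y;\R)$, where $e$ runs through the edges of color $i$. Then, for $j<k$ and the remaining color $i$,
\begin{equation}\label{pair_product}
x_{v_j}x_{v_k}=\sum_{z\in Z}v_j(z)v_k(z)\,y_{e_i(z)}.
\end{equation}

\textit{Step 2: The invariant.} For $f:\Sp^p\to Y$, the classes $x_e$ extend uniquely to the mapping cone $Y\cup_fD^{p+1}$, and they satisfy the same quadratic relations there. Let $H(f)\in\Q$ be the value of $\mu$ on the new cell. As for the classical Hopf invariant, $H:\pi_p(Y)\to\Q$ is a homomorphism. The value of $x_{v_1}x_{v_2}x_{v_3}$ on the new cell is $F(v)H(f)$.

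We claim that $H\neq0$. Let $\Mcal\to(\Acal,0)$ be the minimal model of the formal space $Y$, and let $\Mcal'$ be the subalgebra generated in degrees at most $p-1$. It is the minimal model of the Postnikov section $Y_{p-1}$, in which the homotopy groups of degree $p$ and higher are killed. Since $\hat\Acal\to\Acal$ is an isomorphism in degrees at most $p$, the map $\Mcal'\to\Acal$ lifts to a morphism of differential algebras $\Mcal'\to(\hat\Acal,0)$. It follows that $x_{e_1(z)}x_{e_2(z)}x_{e_3(z)}\neq0$ in $H^{p+1}(Y_{p-1};\Q)$. On the other hand, $Y_{p-1}$ is obtained from $Y$ by attaching cells of dimension at least $p+1$. If $H$ vanished, this product would be zero on every $(p+1)$-cell, which is a contradiction.\medskip

\textit{Step 3: The manifold.} The group $\pi_p(Y)$ is finitely generated, so the image of $H$ is infinite cyclic. Attach finitely many $(p+1)$-cells to $Y$ along generators of $\ker H$. The resulting complex $Y'$ is simply connected and has no $p$-cells, and $\pi_p(Y')\cong\Z$. All products $x_{v_1}x_{v_2}x_{v_3}$ vanish in $H^{p+1}(Y';\R)$.

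Embed a simplicial complex of dimension $p+1$ that is homotopy equivalent to $Y'$ into $\R^{2p+4}$, and let $N$ be the boundary of a smooth regular neighborhood. By general position, the natural map $N\to Y'$ induces isomorphisms of homotopy and homology groups in degrees at most $p+1$. Hence, $N$ is closed and simply connected, $H_p(N;\Z)=0$, and $H^p(N;\R)=0$. The inclusion $Y\subset Y'$ lifts up to homotopy to a map $Y\to N$, which is onto on $\pi_p$. We let $\deg:\pi_p(N)\to\Z$ be the isomorphism induced by the appropriate multiple of $H$.

Choose closed forms on $N$ that represent the classes $x_e$, and let $V_i\cong E_i$ be the span of those of color $i$. Then triple products are exact, and $ii)$ follows from \eqref{pair_product}. For a smooth map $f:\Sp^p\to N$, extend the forms $f^*v_i$ to closed forms $\tilde v_i$ on $D^{p+1}$. Subtracting the differential of an extension of $\zeta_v$, we see that the product of the three classes on the mapping cone is represented by a form supported on the new cell, with integral
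\[
\int_{D^{p+1}}\tilde v_1\wedge\tilde v_2\wedge\tilde v_3-\int_{\Sp^p}f^*\zeta_v=H_v(f).
\]
By naturality under $Y\to N$, the invariant $H_v$ is a fixed nonzero multiple of $F(v)\deg$. After rescaling all forms of color $1$ by a common factor, $i)$ holds.\medskip

\textit{Step 4: Verification of (H1).} Let $e=\{z,z'\}$ have color $i$, and let $j<k$ be the other colors. Choose two subsets $I,I'\subset\{1,\dots,q_j+q_k\}$ with $q_j$ elements each, of which exactly $q_j-1$ are common. With $*$ the Hodge star in $\Lambda^*\R^{q_j+q_k}$, we send
\[
x_{e_j(z)}\mapsto dx_I,\qquad x_{e_k(z)}\mapsto *dx_I,\qquad x_{e_j(z')}\mapsto dx_{I'},\qquad x_{e_k(z')}\mapsto *dx_{I'},
\]
and all other generators to zero. Since $q_j,q_k\geq2$, these four forms are linearly independent, and, up to the order of the factors, their only nonzero products are $dx_I\wedge*dx_I=dx_{I'}\wedge*dx_{I'}$. We thus obtain a homomorphism from $\Acal\otimes\R$ that sends $y_e$ to the volume form and every other $y_{e'}$ to zero. The direct sum of these homomorphisms over all edges is injective.

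We replace $Y$ by a smooth regular neighborhood in some Euclidean space, make the map $Y\to N$ smooth, and apply Theorem~\ref{theo:scalable}. Let $f:\Sp^p\to Y$ be a smooth map whose image in $\pi_p(N)$ has degree $1$. Composing $f$ with the self-map belonging to $\ell$ multiplies $H(f)$ by $\ell^{q_1+q_2+q_3}=\ell^{p+1}$. After passing to a subsequence, we obtain integers $1=\ell_0<\ell_1<\dots$ with $2\leq\ell_{s+1}/\ell_s\leq C$ and $C\ell_s$-Lipschitz maps $\Sp^p\to N$ of degree $\ell_s^{p+1}$.

By the greedy algorithm, each $k\geq1$ can be written as $k=\sum_{s\leq s_0}n_s\ell_s^{p+1}$ with integers $0\leq n_s\leq C$ and $\ell_{s_0}^{p+1}\leq k$. Since $\sum_sn_s\ell_s\leq C\ell_{s_0}$, the corresponding maps, based at a common point, fit into disjoint balls of $\Sp^p$ with radii comparable to $\ell_s/\ell_{s_0}$. The resulting map has degree $k$ and Lipschitz constant at most $C\ell_{s_0}\leq Ck^{1/(p+1)}$. Negative degrees are obtained by a reflection.
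\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The manifold $N$ of Proposition~\ref{prop:target} satisfies $i)$ and (H1). Normalized triples are admissible and linked triples are adjacent, so Lemma~\ref{lem:selection} gives (H2). The statements $ii)$ and $iii)$ now follow from Theorem~\ref{theo:criterion}.
\end{proof}

\begin{remark}[Absence of periodic charge distributions]
The counterexamples in \cite{Bet20,DVS24} rest on singularities of equal sign that are spread over a lattice in $\R^{p+1}$ with bounded energy per site. One can see directly that (H2) excludes periodic configurations of this kind. Let $u$ be a smooth map into $N$ from the torus $\mathbb T^{p+1}$ with finitely many small balls removed. For $w\in V_i$, the form $u^*w$ extends to a closed form on the torus. The maps $V_i\to H^{q_i}(\mathbb T^{p+1};\R)$ obtained in this way have rank at most $2^{p+1}\leq d_p$, so their kernels contain an admissible triple. By Stokes' theorem, the integral of the product of the three extended forms is the sum of the degrees of the singularities. This sum is therefore zero.
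\end{remark}

\end{document}
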